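# The FBI characterization of Shubin kernels by ordinary Fourier inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello, Schulz and Wahlberg characterized the Schwartz kernels of Shubin pseudodifferential operators by estimates on an FBI transform. We give a short proof that uses no result of time-frequency analysis. It covers every order, every $0\le\rho\le1$ and every nonzero Schwartz window. In suitable linear coordinates, the transform of the kernel is the Fourier transform of a translate of the symbol times a fixed Schwartz function $h$. The symbol is recovered by dividing by one nonzero value of $h$. The same proof gives the normal form of Shubin conormal distributions. A short supplement shows that the rapid decay in the characterization need not be assumed.

## 1. The theorem

Write $\langle y\rangle=(1+|y|^2)^{1/2}$, let $\langle u,\varphi\rangle$ be the bilinear pairing of $\mathscr S'$ and $\mathscr S$, and let $\mathscr F$ be the unitary Fourier transform. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the variables, and $A\asymp B$ means $A\lesssim B\lesssim A$.

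Fix $m\in\mathbb R$ and $0\le\rho\le1$. The Shubin class $\Gamma^m_\rho(\mathbb R^n)$ consists of the smooth functions $a$ such that $|\partial^\gamma a(y)|\lesssim\langle y\rangle^{m-\rho|\gamma|}$ for every $\gamma$. The best constants are its seminorms. The Weyl operator with symbol $a\in\mathscr S'(\mathbb R^{2d})$ has kernel
$$
K_a(z_1,z_2)=(2\pi)^{-d}\int e^{i(z_1-z_2)\cdot\eta}\,a\Big(\frac{z_1+z_2}{2},\eta\Big)\,d\eta ,
$$
where the integral is a partial inverse Fourier transform in $\mathscr S'$.

The FBI transform of $u\in\mathscr S'(\mathbb R^n)$ with window $g\in\mathscr S(\mathbb R^n)\setminus\{0\}$ is
$$
\mathcal T_gu(z,\zeta)=(2\pi)^{-n/2}\big\langle u,\;e^{-i\zeta\cdot(\,\cdot\,-z)}\,\overline{g(\,\cdot\,-z)}\big\rangle .
$$
For $n=2d$, $z=(z_1,z_2)$ and $\zeta=(\zeta_1,\zeta_2)$, put
$$
\mathcal T_g^\Delta u(z,\zeta)=e^{-\frac i2(z_1-z_2)\cdot(\zeta_1-\zeta_2)}\,\mathcal T_gu(z,\zeta).
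$$

The main theorem of [5] is the following.

**Theorem 1** ([5, Proposition 4.3]). *Let $K\in\mathscr S'(\mathbb R^{2d})$ and $g\in\mathscr S(\mathbb R^{2d})\setminus\{0\}$. Then $K=K_a$ for some $a\in\Gamma^m_\rho(\mathbb R^{2d})$ if and only if, for all $\alpha,\beta\in\mathbb N^d$ and $N\in\mathbb N$,*
$$
\begin{aligned}
&\big|(\partial_{z_1}+\partial_{z_2})^\alpha(\partial_{\zeta_1}-\partial_{\zeta_2})^\beta\,\mathcal T_g^\Delta K(z,\zeta)\big|\\
&\qquad\lesssim\langle(z_1+z_2,\zeta_1-\zeta_2)\rangle^{m-\rho|\alpha+\beta|}\,\langle(z_1-z_2,\zeta_1+\zeta_2)\rangle^{-N}.
\end{aligned}\tag{1}
$$

In particular, (1) holds for one window if and only if it holds for all windows.

### Previous results and proofs

Tataru [10, Theorem 1] proved a version for $m=\rho=0$, without derivatives. Gröchenig and Rzeszotnik [8] characterized the same class by the decay of Gabor matrices, building on [7]. Bastianoni and Cordero [3] treated $\rho=0$ and arbitrary $m$. These last two papers identify the symbol class with an intersection of modulation spaces.

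The simplest proof of the full theorem known to me is the original one [5]. It characterizes symbols by their own FBI transforms and then transfers the result to kernels. The passage from the estimates back to the symbol rests on the reconstruction theorem
$$
\mathcal T_g^*\mathcal T_g=\|g\|_{L^2}^2\,\mathrm{Id}\quad\text{on }\mathscr S'. \tag{2}
$$
This is imported from [6], where it depends on the orthogonality relations and on the mapping properties of the transform on $\mathscr S$ and $\mathscr S'$. One then differentiates the phase space integral in (2), integrates by parts, and estimates a weighted convolution. The later weighted version of the symbol characterization [11] uses the same argument. Its Gelfand–Shilov analogue [1] also obtains the converse from (2).

### What is new

1. **The reconstruction argument is removed.** We use neither (2) nor the theory behind it. The converse needs no integration by parts and no convolution estimate. It consists of the bound $\|\mathscr F^{-1}f\|_\infty\le\|f\|_1$ and a division by one number.

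2. **One proof gives three results of [5].** These are the kernel theorem, the symbol characterization and the conormal normal form (Theorem 2 below). In [5] the normal form requires a second covariance lemma and a reduction to coordinate subspaces. Neither is needed here.

3. **The hypothesis can be weakened.** It suffices to assume (1) for a single real $N$, which may be zero or negative (Theorem 3).

Some ingredients are known. The identity in Step 1 below is, for kernels, equivalent to [5, Lemma 4.1], and has a precursor in [7]. We derive it by one substitution. Step 2 is the usual estimate of a Fourier transform, as in [1, 3, 5]. The idea of recovering a function by integrating its short-time Fourier transform over frequency alone is the *filter bank summation* method of signal processing [2]. Our observation is that this suffices here for every window, because the derivatives in (1) fall on the symbol and never on the window.

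### Facts used

We use Peetre's inequality $\langle w+y\rangle^\mu\lesssim\langle w\rangle^\mu\langle y\rangle^{|\mu|}$ and the elementary calculus of tempered distributions [9], in particular:

- Partial Fourier transforms and invertible linear substitutions are automorphisms of $\mathscr S$ and $\mathscr S'$.
- If $f\in L^1$, then $\mathscr F^{\pm1}f$ is continuous and bounded by $\|f\|_1$.
- If $b\in\mathscr S'$ and $h\in\mathscr S$, then $\mathscr F(hb)$ is the function $v\mapsto(2\pi)^{-n/2}\langle b(y),h(y)e^{-iv\cdot y}\rangle$.
- A distribution whose derivatives of all orders are continuous is a smooth function.

## 2. Proof of Theorem 1

### Notation

Put $k=l=d$, $n=k+l$ and $\kappa(p,q)=(p+q/2,\,p-q/2)$. We keep separate letters because the three steps below use only that $\kappa:\mathbb R^k\times\mathbb R^l\to\mathbb R^n$ is a linear bijection.

For $a\in\mathscr S'(\mathbb R^n)$ define $u_a$ by
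$$
u_a(\kappa(p,q))=(2\pi)^{-l}\int e^{iq\cdot\eta}a(p,\eta)\,d\eta . \tag{3}
$$
This means that $\langle u_a,\varphi\rangle=\langle a,W\varphi\rangle$, where
$$
W\varphi(p,\eta)=c\int\varphi(\kappa(p,q))\,e^{iq\cdot\eta}\,dq,\qquad c=(2\pi)^{-l}|\det\kappa| .
$$
Since $W$ is an automorphism of $\mathscr S$, every tempered distribution is $u_a$ for exactly one $a\in\mathscr S'$. For the same reason, $h:=W\bar g$ is a nonzero Schwartz function.

Introduce linear coordinates $(w,v)$ on phase space by
$$
z=\kappa(x,s),\qquad \kappa^T\zeta=(t,\xi),\qquad w=(x,\xi),\qquad v=(t,-s),
$$
and set $\Phi(w,v)=e^{-is\cdot\xi}\,\mathcal T_gu_a(z,\zeta)$.

For our choice of $\kappa$ we have $u_a=K_a$, $z=(x+s/2,\,x-s/2)$ and $\zeta=(t/2+\xi,\,t/2-\xi)$. Hence
$$
\Phi=\mathcal T_g^\Delta K_a,\qquad \partial_x=\partial_{z_1}+\partial_{z_2},\qquad \partial_\xi=\partial_{\zeta_1}-\partial_{\zeta_2},
$$
and the two brackets in (1) are $\langle2w\rangle$ and $\langle v\rangle$. So Theorem 1 says that $a\in\Gamma^m_\rho$ if and only if
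$$
|\partial_w^\gamma\Phi(w,v)|\le C_{\gamma,N}\,\langle w\rangle^{m-\rho|\gamma|}\langle v\rangle^{-N} \tag{4}
$$
for all $\gamma$ and $N$.

### Step 1. $\Phi$ is a Fourier transform

We have $\mathcal T_gu_a(z,\zeta)=(2\pi)^{-n/2}\langle a,W\varphi\rangle$, where $\varphi(z+z')=e^{-i\zeta\cdot z'}\overline{g(z')}$. Note that $\zeta\cdot\kappa(p,q)=t\cdot p+\xi\cdot q$. Shifting the integration variable by $s$ gives
$$
\begin{aligned}
W\varphi(x+p,\xi+\eta)
&=c\int\overline{g(\kappa(p,q))}\;e^{-i(t\cdot p+\xi\cdot q)}\,e^{i(s+q)\cdot(\xi+\eta)}\,dq\\
&=e^{is\cdot\xi}\,e^{-i(t\cdot p-s\cdot\eta)}\,h(p,\eta).
\end{aligned}
$$
That is, $W\varphi(w+y)=e^{is\cdot\xi}e^{-iv\cdot y}h(y)$. Therefore
$$
\Phi(w,v)=(2\pi)^{-n/2}\big\langle a(w+y),\,h(y)e^{-iv\cdot y}\big\rangle,
$$
with the pairing taken in $y$. Differentiating in $w$, we obtain for every $a\in\mathscr S'$, every $\gamma$ and every $w$,
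$$
\boxed{\;\partial_w^\gamma\Phi(w,\cdot)=\mathscr F\big[\,h\cdot(\partial^\gamma a)(w+\cdot)\,\big].\;} \tag{5}
$$

In the next two steps, $\mu=m-\rho|\gamma|$.

### Step 2. The symbol estimates imply (4)

Let $a\in\Gamma^m_\rho$. Since $\rho\ge0$, the function $\partial^\gamma a$ and all its derivatives are $O(\langle\cdot\rangle^\mu)$. By (5), the product rule and Peetre's inequality,
$$
|v^\nu\partial_w^\gamma\Phi(w,v)|
\le\big\|\partial^\nu[h\cdot(\partial^\gamma a)(w+\cdot)]\big\|_1
\lesssim\langle w\rangle^\mu\sum_{\delta\le\nu}\big\|\langle\cdot\rangle^{|\mu|}\partial^\delta h\big\|_1 .
$$
The last sum is finite because $h\in\mathscr S$. Summing over $|\nu|\le N$ gives (4).

### Step 3. (4) implies the symbol estimates

Take $N=n+1$ in (4). The left side of (5) is then integrable. So $h\cdot(\partial^\gamma a)(w+\cdot)$ is a continuous function, bounded by $\|\partial_w^\gamma\Phi(w,\cdot)\|_1$.

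Fix $y_0$ with $h(y_0)\ne0$, and divide by $h$ near $y_0$. This shows that $\partial^\gamma a$ is continuous near $w+y_0$, and that
$$
|\partial^\gamma a(w+y_0)|\le\frac{\|\partial_w^\gamma\Phi(w,\cdot)\|_1}{|h(y_0)|}\lesssim\langle w\rangle^\mu\asymp\langle w+y_0\rangle^\mu .
$$
Since $w$ and $\gamma$ are arbitrary, $a$ is smooth and belongs to $\Gamma^m_\rho$. This proves Theorem 1. ∎

### Remarks

**(a) Topologies.** Step 2 bounds the best constant $C_{\gamma,N}$ by finitely many seminorms of $a$. Step 3 bounds the $\gamma$-th seminorm of $a$ by a multiple of $C_{\gamma,n+1}$. Thus the best constants in (4) define the topology of $\Gamma^m_\rho$.

**(b) Symbols.** For $l=0$ and $\kappa=\mathrm{Id}$ we have $u_a=a$ and $\Phi=\mathcal T_ga$. This gives the symbol characterization [5, Proposition 3.2]. The version with additional derivatives $\partial_v^\nu$ follows too, since they only replace $h$ by $(-iy)^\nu h$ in (5).

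**(c) The Gaussian window.** In the setting of Theorem 1, the window $g(z)=\pi^{-d/2}e^{-|z|^2/2}$ gives $h(y)=\pi^{-d}e^{-|y|^2}$. With $y_0=0$, the converse amounts to the formula
$$
\partial^\gamma a(w)=2^{-d}\int\partial_w^\gamma\Phi(w,v)\,dv .
$$

The remaining sections are supplements and are not needed for Theorem 1.

## 3. The normal form of conormal distributions

Let $Y\subseteq\mathbb R^n$ be a subspace of dimension $k$, where $0\le k\le n$, and put $l=n-k$. Let $\Lambda=Y\times Y^\perp$. Fix a linear complement $V$ of $\Lambda$ in $\mathbb R^{2n}$ and a window $g\ne0$. With $\pi$ denoting orthogonal projection, set
$$
\mathcal T_g^Yu(z,\zeta)=e^{-i(\pi_{Y^\perp}z)\cdot\zeta}\,\mathcal T_gu(z,\zeta).
$$
Following [5, Definition 5.1], let $I^m_\rho(Y)$ be the space of $u\in\mathscr S'(\mathbb R^n)$ such that
$$
|L_1\cdots L_j\mathcal T_g^Yu(X)|\lesssim(1+\operatorname{dist}(X,V))^{m-\rho j}\,(1+\operatorname{dist}(X,\Lambda))^{-N} \tag{6}
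$$
for all $j,N\in\mathbb N$ and all derivatives $L_1,\dots,L_j$ along constant vectors in $\Lambda$. The best constants define its topology.

**Theorem 2.** *Let $\kappa:\mathbb R^k\times\mathbb R^l\to\mathbb R^n$ be any linear bijection with $\kappa(\mathbb R^k\times\{0\})=Y$. Then the map $a\mapsto u_a$ given by (3) is a topological isomorphism from $\Gamma^m_\rho(\mathbb R^n)$ onto $I^m_\rho(Y)$. In particular, $I^m_\rho(Y)$ and its topology do not depend on $g$ or $V$.*

If we write $\kappa^{-1}z=(M_1^Tz,M_2^Tz)$, then $Y=\ker M_2^T$ and
$$
u_a(z)=(2\pi)^{-l}\int e^{i(M_2^Tz)\cdot\eta}\,a(M_1^Tz,\eta)\,d\eta .
$$
This is the normal form of [5, Proposition 5.9], stated there for $\rho=1$.

*Proof.* Steps 1–3 and Remark (a) apply to this $\kappa$. It remains to check that (6) is equivalent to (4). Write $\kappa(p,q)=Pp+Qq$, so that $P$ has range $Y$ and
$$
z=Px+Qs,\qquad t=P^T\zeta,\qquad \xi=Q^T\zeta .
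$$
Then $\Lambda=\{v=0\}$. So the derivatives along $\Lambda$ are the $w$-derivatives, and $\operatorname{dist}(X,\Lambda)\asymp|v|$.

The complement $V$ is the graph $\{w=Av\}$ of a linear map, so $\operatorname{dist}(X,V)\asymp|w-Av|$. By Peetre's inequality, exchanging a power of $\langle w-Av\rangle$ and the same power of $\langle w\rangle$ costs a power of $\langle v\rangle$. This is harmless because $N$ is arbitrary.

Finally, $\pi_YQ=PR$ for some matrix $R$. Hence
$$
(\pi_{Y^\perp}z)\cdot\zeta=(Qs-PRs)\cdot\zeta=s\cdot\xi-(Rs)\cdot t,
$$
and $\mathcal T_g^Yu_a=e^{i(Rs)\cdot t}\,\Phi$. This factor has modulus one and depends only on $v$, so it does not affect the estimates. ∎

The invariance results of [5] can now be read off from (3).

**Corollary.** *For $B\in\mathrm{GL}(n,\mathbb R)$, the map $u\mapsto u\circ B$ is a topological isomorphism $I^m_\rho(Y)\to I^m_\rho(B^{-1}Y)$. The Fourier transform is a topological isomorphism $I^m_\rho(Y)\to I^m_\rho(Y^\perp)$.*

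*Proof.* The distribution $u_a\circ B$ has the form (3) with the same symbol $a$ and with $B^{-1}\kappa$ in place of $\kappa$. Theorem 2 gives the first claim.

For the second, (3) gives, in $\mathscr S'$,
$$
(\mathscr Fu_a)(\kappa^{-T}(t,\xi))=(2\pi)^{-n/2}|\det\kappa|\int e^{it\cdot p}\,a(-p,\xi)\,dp .
$$
This has the form (3) for the bijection $\kappa'(\xi,t)=\kappa^{-T}(t,\xi)$, which maps $\mathbb R^l\times\{0\}$ onto $Y^\perp$. The new symbol is a nonzero constant times $(\xi,p)\mapsto a(-p,\xi)$. This substitution is an automorphism of $\Gamma^m_\rho$, so Theorem 2 applies again. ∎

## 4. Rapid decay is automatic

Division by $h$ also gives a stronger converse. As in Beals's commutator criterion [4], regularity under repeated differentiation forces decay.

**Theorem 3.** *Let $K\in\mathscr S'(\mathbb R^{2d})$. Suppose that, for one window $g\neq0$ and one $N\in\mathbb R$, the estimate (1) holds for all $\alpha,\beta$. Then $K=K_a$ with $a\in\Gamma^m_\rho(\mathbb R^{2d})$. Consequently (1) holds for every $N$ and every window.*

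*Proof.* Write $K=K_a$ with $a\in\mathscr S'$. For $f\in\mathscr S$ put $\Phi_f(w,\cdot)=\mathscr F[f\cdot a(w+\cdot)]$. Say that $f$ *has decay $M$* if $\Phi_f$ satisfies (4) for every $\gamma$, with $M$ in place of $N$. By (5), $h$ has decay $N$.

Let $\Omega=\{h\ne0\}$ and $\chi\in C_c^\infty(\Omega)$. Then $\chi=(\chi/h)h$ with $\chi/h\in C_c^\infty$, so
$$
\partial_w^\gamma\Phi_\chi(w,\cdot)=(2\pi)^{-n/2}\,\mathscr F(\chi/h)*\partial_w^\gamma\Phi_h(w,\cdot).
$$
By Peetre's inequality, every $\chi\in C_c^\infty(\Omega)$ has decay $N$.

The product rule gives
$$
iv_j\Phi_\chi=\Phi_{\partial_j\chi}+\partial_{w_j}\Phi_\chi ,\qquad j=1,\dots,n.
$$
Suppose that every function in $C_c^\infty(\Omega)$ has decay $M$, and apply $\partial_w^\gamma$ to this identity. Since $\partial_j\chi\in C_c^\infty(\Omega)$ and $\rho\ge0$, both terms on the right are $O(\langle w\rangle^{m-\rho|\gamma|}\langle v\rangle^{-M})$. As $\langle v\rangle\le1+\sum_j|v_j|$, every $\chi\in C_c^\infty(\Omega)$ has decay $M+1$.

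By induction, all these functions have decay $n+1$. Now apply Step 3 with any nonzero $\chi\in C_c^\infty(\Omega)$ in place of $h$. ∎

## References

1. A. Abdeljawad, M. Cappiello and J. Toft, *Pseudo-differential calculus in anisotropic Gelfand–Shilov setting*, arXiv:1805.03497.
2. J. B. Allen and L. R. Rabiner, *A unified approach to short-time Fourier analysis and synthesis*, Proc. IEEE **65** (1977), 1558–1564.
3. F. Bastianoni and E. Cordero, *Characterization of smooth symbol classes by Gabor matrix decay*, J. Fourier Anal. Appl. **28** (2022); arXiv:2102.12437.
4. R. Beals, *Characterization of pseudodifferential operators and applications*, Duke Math. J. **44** (1977), 45–57.
5. M. Cappiello, R. Schulz and P. Wahlberg, *Conormal distributions in the Shubin calculus of pseudodifferential operators*, J. Math. Phys. **59** (2018), 021502; arXiv:1702.03111. Our numbering counts its introduction as Section 1.
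6. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
7. K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. **22** (2006), 703–724; arXiv:math/0409280.
8. K. Gröchenig and Z. Rzeszotnik, *Banach algebras of pseudodifferential operators and their almost diagonalization*, Ann. Inst. Fourier **58** (2008), 2279–2314; arXiv:0710.1989.
9. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
10. D. Tataru, *Phase space transforms and microlocal analysis*, in *Phase Space Analysis of Partial Differential Equations*, Vol. II, Scuola Normale Superiore, Pisa, 2004, 505–524.
11. N. Teofanov, J. Toft and P. Wahlberg, *Pseudo-differential operators with isotropic symbols, Wick and anti-Wick operators, and hypoellipticity*, J. Math. Pures Appl. **167** (2022), 48–100; arXiv:2011.00313.
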